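\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand{\lin}{\operatorname{lin}}

\title[The del Pezzo inequality for tropical varieties]{The del Pezzo inequality for tropical varieties, and its failure in the presence of singularities in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible projective variety of dimension $k$ and degree $d$ spans a linear space of dimension at most $d+k-1$. Hill, Lamboglia and Pasley Simon proposed a tropical version of this inequality, with the tropical convex hull in place of the span, and proved it for fan curves. We treat tropical varieties of every dimension, with no realizability assumption. The tropical convex hull of a connected tropical variety has dimension at most $kd$, which settles the case of curves. The classical bound $d+k-1$ holds if, in addition, the variety is locally irreducible and smooth in codimension two. Smoothness in codimension one is not enough: we construct locally irreducible counterexamples for all $k,d\geq 2$, which attain the bound $kd$ when $k=2$ or $d$ is large. The positive result rests on a connectedness theorem for tropical linear sections. We end with some consequences and questions.
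\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several basic theorems on projective varieties have counterparts for balanced polyhedral complexes, even for those which are not tropicalizations. Examples include the Lefschetz section theorems~\cite{AB} and higher connectivity~\cite{MY,Lee}. This paper concerns the inequality behind the work of del Pezzo and Bertini on varieties of minimal degree: an irreducible projective variety of dimension $k$ and degree $d$ spans a linear space of dimension at most $d+k-1$, see~\cite{EH}.

Let $E$ be a finite set, and let $N=\R^E/\R(1,\dots,1)$, with the lattice induced by $\Z^E$. A \emph{tropical variety} of dimension $k\geq 1$ is a nonempty finite polyhedral complex $X$ in $N$, with rational slopes and of pure dimension $k$, whose facets carry positive integer weights satisfying the balancing condition. We also write $X$ for its support. For $0\leq j<|E|$, the standard tropical linear space of codimension $j$ is
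\[
\Lambda_j=\bigl\{x\in N \bigm| \min_{i\in E}x_i \text{ is attained at least $j+1$ times}\bigr\},
\]
with weights one. The \emph{degree} of $X$ is the total multiplicity of its stable intersection with $\Lambda_k$. The \emph{tropical convex hull} $\tconv X$ is the smallest subset of $N$ containing $X$ whose preimage in $\R^E$ is closed under coordinatewise minimum.

The tropical form of the del Pezzo inequality, for $X$ of dimension $k$ and degree $d$, reads
\begin{equation}\label{eq:dp}
\dim\tconv X\leq d+k-1.
\end{equation}
Hill, Lamboglia and Pasley Simon~\cite{HLP} formulated it for curves and proved it for curves which are fans. As they observe for curves, the classical inequality implies~\eqref{eq:dp} for the tropicalization of an irreducible variety, because tropical linear spaces are tropically convex. For the same reason,~\eqref{eq:dp} holds for $d=1$, where $X$ is a tropical linear space by a theorem of Fink~\cite[Thm.~6.5]{Fink}. To our knowledge, the general case had not been decided. We begin with a bound that only requires connectedness (the proof is in Section~\ref{sec:general}).

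\begin{theorem}\label{thm:general}
A connected tropical variety $X$ of dimension $k$ and degree $d$ satisfies
\[
\dim\tconv X\leq kd.
\]
In particular,~\eqref{eq:dp} holds for all connected tropical curves.
\end{theorem}

We compute $\dim\tconv X$ by counting the sectors of a tropical hyperplane that $X$ can meet. This is a form of the equality between dimension and tropical rank, proved for finite sets by Develin, Santos and Sturmfels~\cite[Thm.~4.2]{DSS}, see also~\cite{BuH}. Points in distinct sectors are certificates of tropical independence for the coordinate functions, in the sense of~\cite[Thm.~1.6]{FJP}. Amini, Gaubert and Gierczak~\cite[Thm.~1.1]{AGG} proved the equality for semimodules of rational functions on a metric graph. Since a linear system of degree $d$ has dimension at most $d$, their result contains the analogue of the case $k=1$ for divisors on compact metric graphs.

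In higher dimension, one needs a replacement for irreducibility. Yu~\cite{Yu} asked, in connection with algebraic matroids, what this replacement should be. For~\eqref{eq:dp}, the answer is governed by the singularities in codimension two.

For a cell $\tau$ of $X$, let $\lin\tau$ be the linear space parallel to $\tau$. The \emph{star} $\Sigma_\tau$ is the balanced fan in $N/\lin\tau$ defined by the cells containing $\tau$. Its dimension is the codimension of $\tau$ in $X$. We call $X$ \emph{locally irreducible} if each star has only one balanced real weighting up to scaling. We call $X$ \emph{smooth in codimension $j$} if each star of dimension at most $j$ has weights one and has the support of the Bergman fan of a loopless matroid, up to an integral isomorphism of linear spans. Tropical manifolds, which are smooth in codimension $k$, are locally irreducible~\cite[Lem.~2.4]{FR}.

\begin{theorem}\label{thm:smooth}
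Let $X$ be a connected, locally irreducible tropical variety of dimension $k$ and degree $d$. If $X$ is smooth in codimension two, then
\[
\dim\tconv X\leq d+k-1.
\]
In particular,~\eqref{eq:dp} holds for all connected tropical manifolds in $N$.
\end{theorem}

This bound is attained for all $k$ and $d$ (Example~\ref{ex:scroll}). Section~\ref{sec:smooth} proves a more general statement, Theorem~\ref{thm:sections}, which also applies when the two-dimensional stars merely satisfy the Hodge index theorem. The main point is that the sections of $X$ by generic translates of $\Lambda_1,\dots,\Lambda_{k-1}$ are connected.

The closest earlier result is due to Adiprasito and Bj\"orner~\cite{AB}, who proved Lefschetz theorems for smooth tropical varieties by Morse theory, starting from the topology of half-spaces in Bergman fans. We follow this strategy at the level of connected components. Our additional step is to show that connectedness of half-spaces passes from the stars of dimension two to all larger stars. This is a topological counterpart of the two-dimensional criteria for the Lorentzian property found by Ross~\cite{Ross} and by Br\"and\'en and Leake~\cite{BL}. The final count is modeled on the strong connectivity of initial complexes of prime ideals, proved by Kalkbrener and Sturmfels~\cite{KS}.

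Our third result says that codimension two cannot be replaced by codimension one. For large degrees, that hypothesis gives no improvement at all on Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:examples}
Let $k\geq2$ and $d\geq1$. There is a locally irreducible tropical fan $X$ of dimension $k$ and degree $d$, smooth in codimension one, with
\[
\dim\tconv X\geq 2d+k-2.
\]
It violates~\eqref{eq:dp} when $d\geq2$. If $d>(2^{k-1}-2)(3\cdot2^{k-2}-2)$, which is automatic for $k=2$, then $X$ can be chosen with
\[
\dim\tconv X=kd.
\]
\end{theorem}

The fans are constructed in Section~\ref{sec:examples} from branched covers of the fan of orthants of $\R^k$. Branched covers of fans were studied by Payne~\cite{Payne} in the theory of toric vector bundles. Irreducible tropical surfaces violating the Hodge index theorem, as ours do, were first found by Babaee and Huh~\cite{BH}.

Section~\ref{sec:complements} contains further properties of the examples, a bound for arbitrary tropical polynomials, and two questions that we leave open.

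\section{Preliminaries}\label{sec:prelim}

We use the basic properties of push-forwards and stable intersections, for which we refer to~\cite{AR} and~\cite[\S3.6]{MS}. In particular, the degree of $X$ can be computed with any translate of $\Lambda_k$. At a transverse intersection point of two facets, the multiplicity is the product of their weights and of the index of the sum of their lattices. We write $[k]=\{1,\dots,k\}$.

\subsection{Fans and half-spaces}

All our fans are pointed, that is, their cones contain no line. This is automatic for stars. The \emph{graph} $G(\Sigma)$ of a fan $\Sigma$ has the rays as vertices and the two-dimensional cones as edges. For a linear form $\ell$, let $G_\ell(\Sigma)$ be the subgraph induced on the rays where $\ell$ is positive. We call $\ell$ \emph{generic} if it vanishes on no ray.

A fan $\Sigma$ is \emph{half-connected} if $G_\ell(\Sigma)$ is connected for every generic $\ell$. This is a conical version of the two-piece property of Banchoff~\cite{Ban}. If $\Sigma$ has dimension two, the components of $G_\ell(\Sigma)$ correspond to those of the set $\Sigma\cap\{\ell>0\}$. Since a small perturbation of a generic $\ell$ does not change $G_\ell(\Sigma)$, half-connectedness then depends only on the support of $\Sigma$.

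The following maximum principle is standard.

\begin{lemma}\label{lem:max}
Let $\Sigma$ be a balanced fan with positive weights. A linear form $\ell$ which is not identically zero on $\Sigma$ is positive on some ray of $\Sigma$.
\end{lemma}

\begin{proof}
We can make $\ell$ integral without changing its signs on the rays. Let $m=\dim\Sigma$, and choose a facet on which $\ell$ is not zero. Complete $\ell$ to an integral linear map to $\R^m$ that is injective on this facet. The push-forward of $\Sigma$ is a nonzero balanced fan of dimension $m$ in $\R^m$, so its support is $\R^m$. Hence $\ell$ takes a positive value on $\Sigma$.
\end{proof}

\subsection{Sectors and dimension}

For $c\in\R^E$ and $i\in E$, the \emph{open sector} of index $i$ at $c$ is
\[
S_i(c)=\{x\in N\mid x_i-c_i<x_j-c_j\text{ for all }j\neq i\}.
\]
Let $s(X,c)$ be the number of open sectors at $c$ that meet $X$. The next lemma is the version of~\cite[Thm.~4.2]{DSS} that we need.

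\begin{lemma}\label{lem:sectors}
For a tropical variety $X$, we have $\dim\tconv X+1=\max_c s(X,c)$. The maximum is attained on an open subset of $\R^E$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ and $T$ be the preimages of $X$ and $\tconv X$ in $\R^E$. A point $x$ belongs to $T$ if and only if, for each $i$, there is $y\in\widetilde X$ with $y\geq x$ and $y_i=x_i$. Thus $T$ is a finite union of polyhedra, compare~\cite[\S2]{HLP}. Its dimension is the largest size of a subset $I\subseteq E$ such that the projection of $T$ to $\R^I$ has nonempty interior.

Suppose that $X$ meets $S_i(c)$ for all $i\in I$. Choose $y^i\in\widetilde X$ with $y^i_i=c_i$ and $y^i_j>c_j$ for $j\neq i$. For small real numbers $\lambda_i$, the point $\min_{i\in I}(y^i+\lambda_i)$ of $T$ projects to $(c_i+\lambda_i)_{i\in I}$. So the projection has nonempty interior.

Conversely, let $(c_i)_{i\in I}$ be an interior point of the projection. It stays in the projection if we slightly decrease its $i$-th coordinate. Hence there is $y^i\in\widetilde X$ with $y^i_i<c_i$ and $y^i_j\geq c_j$ for $j\in I\smallsetminus\{i\}$. Taking $c_j$ sufficiently negative for $j\notin I$, we get $y^i\in S_i(c)$ for all $i\in I$.

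The last assertion holds because $y\in S_i(c)$ is an open condition on $c$.
\end{proof}

\subsection{Generic sections}\label{subsec:sections}

Fix a tropical variety $X$ of dimension $k$ and degree $d$. For $c\in\R^E$ and a nonempty subset $J\subseteq E$, put
\begin{align*}
A_J&=\{x\in N\mid x_i-c_i=x_j-c_j\text{ for all }i,j\in J\},\\
C_J&=\{x\in N\mid x_i-c_i\leq x_j-c_j\text{ for all }i\in J,\ j\in E\}.
\end{align*}
The affine space $A_J$ has codimension $|J|-1$, and $C_J$ is a full-dimensional simplicial cone in $A_J$ with apex $c$. Its faces are the $C_K$ with $K\supseteq J$. We set
\[
X_J=X\cap C_J,\qquad \partial X_J=\bigcup_{K\supsetneq J}X_K,\qquad Y_j=X\cap(\Lambda_j+c)=\bigcup_{|J|=j+1}X_J.
\]
We have $Y_0=X$ and $X_J\cap X_{J'}=X_{J\cup J'}$.

We call $c$ \emph{generic} if $\lin\tau+\lin A_J=N$ whenever a cell $\tau$ of $X$ meets $A_J$. This holds outside finitely many hyperplanes, and we assume it from now on. Then $X_J$ is empty for $|J|>k+1$, and $Y_k$ consists of transverse intersection points in the relative interiors of facets. Each has multiplicity at least one, so
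\begin{equation}\label{eq:points}
|Y_k|\leq d.
\end{equation}

The set $X_J$ is a polyhedral complex with cells $\tau\cap C_K$, for $K\supseteq J$. These cells contain no line. The connected components of $X_J$, and of its subcomplex $\partial X_J$, therefore correspond to those of their graphs of vertices and bounded edges.

Let $w$ be a vertex of $X_J$, lying in the relative interiors of $\tau$ and $C_K$. Then $N=\lin\tau\oplus\lin A_K$, and we can regard $\Sigma_\tau$ as a fan in $\lin A_K$. Near $w$, the variety $X$ is $w+\lin\tau+\Sigma_\tau$, while $C_J$ is $w+O+\lin A_K$ for a simplicial cone $O\subseteq\lin\tau$. So near $w$ we have an identification of polyhedral complexes
\begin{equation}\label{eq:local}
(X_J,\partial X_J)\cong(O\times\Sigma_\tau,\ \partial O\times\Sigma_\tau),\qquad \dim O=|K|-|J|,\quad \dim\Sigma_\tau=k+1-|K|.
\end{equation}
Here $\partial O$ is the union of the proper faces of $O$, and is empty if $O=\{0\}$.

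A \emph{height} on $X_J$ is a linear form $h$ on $N$ that is positive on the nonzero vectors of $C_J-c$ and takes distinct values at the vertices of $X_J$. Heights exist. A height is nonconstant on every edge, and its sublevel sets in $X_J$ are compact.

\begin{lemma}\label{lem:pure}
If $|J|\leq k$, every connected component of $X_J$ meets $\partial X_J$.
\end{lemma}

\begin{proof}
Let $w$ be the lowest vertex of the component for a height $h$. If $w\notin\partial X_J$, then $K=J$ in~\eqref{eq:local}, and near $w$ the complex $X_J$ is a balanced fan of positive dimension. Lemma~\ref{lem:max}, applied to $-h$, gives an edge descending from $w$. This edge is bounded and ends at a lower vertex, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Both upper bounds come from the following count.

\begin{proposition}\label{prop:count}
Let $c$ be generic and let $0\leq j\leq k-1$. If $Y_j$ is connected, then
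\[
s(X,c)\leq k+1+(d-1)(k-j).
\]
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the family of subsets $B\subseteq E$ with $|B|=k+1$ and $X_B\neq\varnothing$. The sets $X_B$ are pairwise disjoint subsets of $Y_k$, so $|\mathcal B|\leq d$ by~\eqref{eq:points}. By repeated use of Lemma~\ref{lem:pure}, every $J$ with $X_J\neq\varnothing$ is contained in a member of $\mathcal B$. In particular, $s(X,c)$ is at most the size of the union of the members of $\mathcal B$.

Call two members of $\mathcal B$ adjacent if they share at least $j+1$ elements. We claim that this defines a connected graph. For $B\in\mathcal B$, let $U_B$ be the union of the $X_J$ with $J\subseteq B$ and $|J|=j+1$. These nonempty closed sets cover $Y_j$. Suppose that $U_B$ meets $U_{B'}$. Then $X_{J\cup J'}\neq\varnothing$ for some $J\subseteq B$ and $J'\subseteq B'$ of size $j+1$. A member of $\mathcal B$ containing $J\cup J'$ is equal or adjacent to each of $B$ and $B'$. Since $Y_j$ is connected, the claim follows.

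We can thus order $\mathcal B$ so that each member after the first is adjacent to an earlier one. The first member contributes $k+1$ elements to the union, and each later one contributes at most $k-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:sectors}, there is a generic $c$ with $s(X,c)=\dim\tconv X+1$. Since $Y_0=X$ is connected, Proposition~\ref{prop:count} gives $\dim\tconv X\leq k+(d-1)k=kd$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

We will apply Proposition~\ref{prop:count} with $j=k-1$, using the following result.

\begin{theorem}\label{thm:sections}
Let $X$ be a connected tropical variety of dimension $k$ and degree $d$ such that
\begin{enumerate}
\item[(H1)] every star of dimension at least three has a connected graph;
\item[(H2)] every star of dimension two is half-connected.
\end{enumerate}
Then $X\cap(\Lambda_j+c)$ is connected for all generic $c$ and all $j\leq k-1$, and $\dim\tconv X\leq d+k-1$.
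\end{theorem}

\subsection{Stars of dimension two}\label{subsec:two}

We first give a criterion for (H2). Let $\Sigma$ be a two-dimensional balanced fan with positive weights, and let $u_\rho$ be the primitive generator of a ray $\rho$. For an edge $\rho\rho'$ of $G(\Sigma)$, let $q_{\rho\rho'}>0$ be the weight of the corresponding cone divided by the index of $\Z u_\rho+\Z u_{\rho'}$ in the lattice of this cone. Put $q_{\rho\rho'}=0$ for distinct nonadjacent rays. By the balancing condition, there are unique numbers $q_{\rho\rho}$ such that
\begin{equation}\label{eq:balance}
\sum_{\rho'}q_{\rho\rho'}u_{\rho'}=0\qquad\text{for every }\rho.
\end{equation}
The symmetric matrix $Q=(q_{\rho\rho'})$ is the \emph{intersection matrix} of $\Sigma$. One says that $\Sigma$ satisfies the \emph{Hodge index theorem} if $Q$ has at most one positive eigenvalue.

The argument below is familiar from spectral graph theory, compare van der Holst~\cite{vdH}. The assertion about matroids is the rank three case of~\cite[Thm.~2.1]{AB}.

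\begin{lemma}\label{lem:hodge}
For generic $\ell$, the number of components of $G_\ell(\Sigma)$ is at most the number of positive eigenvalues of $Q$. In particular, $\Sigma$ is half-connected if it satisfies the Hodge index theorem, or if it has the support of the Bergman fan of a loopless matroid of rank three.
\end{lemma}

\begin{proof}
For a component $H$ of $G_\ell(\Sigma)$, let $a_H$ be the vector with entries $\ell(u_\rho)$ for $\rho\in H$ and zero elsewhere. Distinct components give $Q$-orthogonal vectors. Applying $\ell$ to~\eqref{eq:balance}, we get
\[
a_H^{\mathsf T}Qa_H=-\sum_{\rho\in H,\ \rho'\notin H}q_{\rho\rho'}\,\ell(u_\rho)\,\ell(u_{\rho'}).
\]
The form $\ell$ is negative on every neighbor of $H$ outside $H$. There is such a neighbor, since otherwise the cones over $H$ would form a balanced fan on which $-\ell$ contradicts Lemma~\ref{lem:max}. Hence $a_H^{\mathsf T}Qa_H>0$, which proves the first assertion.

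The Bergman fan of a loopless matroid of rank three has a ray for each flat $P$ of rank one and each flat $L$ of rank two, generated by the indicator vector of the flat. Its facets are unimodular of weight one, and correspond to the inclusions $P\subset L$. Thus $q_{PL}=1$ for $P\subset L$, $q_{LL}=-1$, and $q_{PP}=1-|\{L\mid L\supset P\}|$. Two distinct flats of rank one lie in exactly one flat of rank two, so
\[
a^{\mathsf T}Qa=\Bigl(\sum_Pa_P\Bigr)^2-\sum_L\Bigl(a_L-\sum_{P\subset L}a_P\Bigr)^2 .
\]
This form has at most one positive eigenvalue.
\end{proof}

\subsection{Stars of higher dimension}

The next proposition explains why nothing beyond (H1) is needed in codimension at least three.

\begin{proposition}\label{prop:higher}
Let $\Sigma$ be a balanced fan with positive weights, of dimension at least three. If $G(\Sigma)$ is connected and the star of every ray is half-connected, then $\Sigma$ is half-connected.
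\end{proposition}

\begin{proof}
We write $G_\ell$ for $G_\ell(\Sigma)$, and $\pi_0(G_\ell)$ for its set of components. We will transport these components as $\ell$ varies and show that there is no monodromy.

Consider the zonotope $Z=\sum_\rho[-u_\rho,u_\rho]$, where $u_\rho$ generates the ray $\rho$. Its faces correspond to the sign patterns of linear forms on the rays, and the dimension of the face of $\ell$ is that of the span of the rays on which $\ell$ vanishes. In particular, the vertices correspond to the generic forms. If the face of $\ell$ is contained in the face of $\ell_0$, then $\ell$ and $\ell_0$ have the same sign on every ray where $\ell_0\neq0$, so $G_{\ell_0}\subseteq G_\ell$.

\smallskip
\emph{Step 1. If $\ell_0$ defines an edge of $Z$ and $\ell$ one of its endpoints, then $\pi_0(G_{\ell_0})\to\pi_0(G_\ell)$ is bijective.}

The rays on which $\ell_0$ vanishes lie on a line. So either $G_\ell=G_{\ell_0}$, or $G_\ell$ has exactly one more vertex $\rho$. In the second case, the rays of the star $\Sigma_\rho$ correspond to the neighbors of $\rho$ in $G(\Sigma)$. None of these neighbors is $-\rho$, so $\ell_0$ induces a generic form on $\Sigma_\rho$. By Lemma~\ref{lem:max} and the hypothesis, $G_{\ell_0}(\Sigma_\rho)$ is nonempty and connected.

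An edge of this graph comes from a three-dimensional cone $\sigma\supset\rho$ such that $\ell_0$ is positive on the two neighbors $\rho_1,\rho_2$ of $\rho$ in $\sigma$. Modulo $\lin\rho$, the cone $\sigma$ is generated by $\rho_1$ and $\rho_2$. Hence $\ell_0$ is positive on all the rays of $\sigma$ other than $\rho$, and these form a path from $\rho_1$ to $\rho_2$ in $G_{\ell_0}$. It follows that $\rho$ has a neighbor in $G_{\ell_0}$, and that all such neighbors lie in one component. This proves Step~1.

\smallskip
Each edge of $Z$, with endpoints $\ell$ and $\ell'$, therefore defines a bijection $\pi_0(G_\ell)\to\pi_0(G_{\ell'})$.

\smallskip
\emph{Step 2. The composition of these bijections around a two-dimensional face is the identity.}

Let $\ell_0$ define the face. The graphs attached to its vertices and edges all contain $G_{\ell_0}$, and the bijections commute with the maps from $\pi_0(G_{\ell_0})$. So it suffices to show, for a vertex $\ell$ of the face, that every component of $G_\ell$ meets $G_{\ell_0}$.

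Let $\rho$ be a vertex of $G_\ell$ outside $G_{\ell_0}$. Then $\ell_0$ vanishes on $\rho$. The rays of $\Sigma$ on which $\ell_0$ vanishes span a plane, so the rays of $\Sigma_\rho$ on which it vanishes lie on a line. Since $\dim\Sigma_\rho\geq2$, the form $\ell_0$ is not identically zero on $\Sigma_\rho$. By Lemma~\ref{lem:max}, $\rho$ has a neighbor in $G_{\ell_0}$. This proves Step~2.

\smallskip
\emph{Step 3. Conclusion.}

The two-skeleton of $Z$ is simply connected. By Step~2, all the sets $\pi_0(G_\ell)$, for generic $\ell$, can be identified with one set $\Pi$, compatibly with the bijections along the edges.

Fix a ray $\rho$. Each generic $\ell$ that is positive on $\rho$ assigns to it a label in $\Pi$, namely its component in $G_\ell$. The half-space $\{\ell\mid\ell(u_\rho)>0\}$ is convex, so the corresponding vertices of $Z$ are connected by edges whose forms are also positive on $\rho$. The label does not change along such an edge, and hence depends only on $\rho$.

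Two adjacent rays span a pointed cone, so some generic form is positive on both, and they have the same label. Since $G(\Sigma)$ is connected, all rays have the same label. Every element of $\Pi$ is the label of a ray, so $\Pi$ has one element.
\end{proof}

\subsection{Connectedness of the sections}

We return to the notation of Section~\ref{subsec:sections}.

\begin{proposition}\label{prop:chamber}
Suppose that all stars of $X$ of dimension at least two are half-connected. If $|J|\leq k-1$, every connected component of $X_J$ contains exactly one component of $\partial X_J$.
\end{proposition}

\begin{proof}
We will label each vertex of $X_J$ by a component of $\partial X_J$, so that a vertex of $\partial X_J$ is labeled by its own component and the two endpoints of each bounded edge have the same label. Together with Lemma~\ref{lem:pure}, this proves the proposition.

Fix a height $h$ and treat the vertices from the lowest to the highest. Suppose that the vertices below $w$ have been labeled as required. We use the following observation. If two edges descending from $w$ lie in a common two-dimensional cell, then their lower endpoints have the same label. Indeed, $h$ attains its maximum on this cell at $w$. The cell is thus a bounded polygon, and its other edges form a path below $w$ between the two endpoints.

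Suppose first that $w\notin\partial X_J$. By~\eqref{eq:local}, near $w$ the complex $X_J$ is a star $\Sigma_\tau$ of dimension $k+1-|J|\geq2$. The descending edges are the vertices of $G_{-h}(\Sigma_\tau)$, which is nonempty and connected. By the observation, their lower endpoints have a common label, and we give this label to $w$.

Suppose next that $w\in\partial X_J$, and label $w$ by its own component. Let $e$ be an edge descending from $w$. If $e\subseteq\partial X_J$, its lower endpoint has the label of $w$. Otherwise, in~\eqref{eq:local} we have $\dim O=1$, and $e$ corresponds to $O\times\{0\}$. Then $\dim\Sigma_\tau=k-|J|\geq1$, and Lemma~\ref{lem:max} gives a ray $\rho$ of $\Sigma_\tau$ on which $h$ is negative. The edge $e'$ corresponding to $\{0\}\times\rho$ descends from $w$ and lies in $\partial X_J$. Both $e$ and $e'$ lie in the cell corresponding to $O\times\rho$. So the lower endpoint of $e$ has the same label as that of $e'$, which is the label of $w$.
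\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
The star of a ray in a star of $X$ is again a star of $X$. By (H1), (H2), Proposition~\ref{prop:higher} and induction on the dimension, all stars of dimension at least two are half-connected.

Let $c$ be generic and $0\leq j\leq k-2$. The space $Y_j$ is the union of $Y_{j+1}$ and of the finitely many components of the $X_J$ with $|J|=j+1$. These components are closed and meet each other only inside $Y_{j+1}$. Since $X_J\cap Y_{j+1}=\partial X_J$, each of them meets $Y_{j+1}$ in a nonempty connected set, by Proposition~\ref{prop:chamber}. Hence $Y_j$ and $Y_{j+1}$ have the same number of components. As $Y_0=X$ is connected, so are $Y_1,\dots,Y_{k-1}$.

Proposition~\ref{prop:count} with $j=k-1$ now gives $s(X,c)\leq d+k$ for all generic $c$. Lemma~\ref{lem:sectors} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
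In a star of dimension at least two, the cones whose rays lie in a given component of the graph form a balanced subfan. So local irreducibility implies (H1). Smoothness in codimension two implies (H2), by Lemma~\ref{lem:hodge}. Theorem~\ref{thm:sections} therefore applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

\subsection{The fan of a signed sphere}

Let $k\geq2$. A \emph{colored sphere} is a piecewise linear triangulation $\Delta$ of the sphere of dimension $k-1$, with vertex set $V$, together with a map $\gamma\colon V\to[k]$ that is bijective on each facet. We call it a \emph{signed sphere} if it also carries signs $\varepsilon\colon V\to\{\pm1\}$ such that, for each face of codimension one, the two vertices completing it to a facet have opposite signs. These two vertices necessarily have the same color.

The basic example is the boundary $\Diamond$ of the $k$-dimensional cross-polytope, which has one positive and one negative vertex of each color. Colors and signs make any signed sphere a branched cover of $\Diamond$. We denote by $d(\Delta)$ the number of facets all of whose vertices are positive, and by $\nu(\Delta)$ the number of negative vertices.

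\begin{proposition}\label{prop:fan}
For every signed sphere $\Delta$, there is a locally irreducible tropical fan $X_\Delta$ of dimension $k$ and degree $d(\Delta)$, smooth in codimension one, with $\dim\tconv X_\Delta\geq\nu(\Delta)$.
\end{proposition}

\begin{proof}
Let $E=\{0\}\sqcup[k]\sqcup V$. We identify $N$ with $\R^k\times\R^V$ by setting $x_0=0$, and denote the standard basis vectors by $e_j$ and $e_v$. For $j\in[k]$, put
\[
g_j=e_j+\sum_{\gamma(v)=j,\ \varepsilon(v)=1}e_v .
\]
The $g_j$ and the $e_v$ together form a basis of the lattice. To each vertex $v$ we attach two vectors,
\[
v'=\varepsilon(v)\,g_{\gamma(v)}-e_v\qquad\text{and}\qquad v''=e_v.
\]
A cone of $X_\Delta$ is generated by choosing a face of $\Delta$, possibly empty, and one of $v',v''$ for each of its vertices $v$. The projection to $\R^V$ along the $g_j$ sends $v'$ to $-e_v$ and $v''$ to $e_v$. It maps our cones isomorphically onto distinct cones of the fan of orthants, compatibly with faces. So $X_\Delta$ is a simplicial fan of pure dimension $k$. We give its facets weight one.

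\smallskip
\emph{Balancing and smoothness.} Let $\tau$ be a cone of codimension one, over a face $R$ of $\Delta$. Let $a$ and $b$ be the vertices completing $R$ to a facet, and let $j$ be their color. The four facets containing $\tau$ are obtained by adding $a'$, $a''$, $b'$ or $b''$, and
\begin{equation}\label{eq:four}
a'+a''+b'+b''=(\varepsilon(a)+\varepsilon(b))\,g_j=0.
\end{equation}
Consider the generators of $\tau$ together with $a',a'',b''$. Their coordinates along the basis vectors $e_v$ for $v\in R$, and $g_j,e_a,e_b$, form a square matrix of determinant $\pm1$. So these vectors are part of a lattice basis. Thus $\Sigma_\tau$ is the Bergman fan of the uniform matroid of rank two on four elements, and~\eqref{eq:four} is the only relation among its four generators. In particular, $X_\Delta$ is balanced and smooth in codimension one.

\smallskip
\emph{Local irreducibility.} In $\Delta$, any two facets containing a given face are joined by a chain of facets containing this face, consecutive ones sharing a face of codimension one. The same holds in $X_\Delta$, because such a chain lifts, and exchanging $v'$ and $v''$ is also a step across a cone of codimension one. By the uniqueness of~\eqref{eq:four}, a balanced weighting of a star is unchanged at each step. It is therefore constant.

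\smallskip
\emph{Degree.} The coordinates $x_j$ and $x_v$ with $\gamma(v)=j$ vanish on all generators of color other than $j$, and a cone has at most one generator of color $j$. The only generators of color $j$ with a negative coordinate are the $a'$ with $\varepsilon(a)=-1$. These have $x_j=-1$ and all their coordinates in $\{0,-1\}$. It follows that
\[
x_v\geq\min(0,x_{\gamma(v)})\qquad\text{for all }x\in X_\Delta\text{ and }v\in V.
\]
Choose a generic $c$ with $c_0=0$, $c_j>0$ for $j\in[k]$, and $c_v<0$ for $v\in V$. On $X_\Delta$, the minimum of the $x_i-c_i$ is then never attained at an index in $V$. So the intersection of $X_\Delta$ with $\Lambda_k+c$ is defined by $x_j=c_j$ for all $j\in[k]$.

The only generators with $x_j>0$ are the $b'$ with $\gamma(b)=j$ and $\varepsilon(b)=1$, and they have $x_j=1$. Hence there is exactly one intersection point for each facet of $\Delta$ with positive vertices. At this point, the facet of $\Lambda_k+c$ is parallel to $\R^V$, and the lattice of the facet of $X_\Delta$ projects onto $\Z^k$. The multiplicity is one, and $X_\Delta$ has degree $d(\Delta)$.

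\smallskip
\emph{Convex hull.} Now take $c_0=0$, $c_a=-1$ for each negative vertex $a$, and $c_i=-3$ for all other indices. The origin lies in $S_0(c)$. For a negative vertex $a$, the point $x=2a'$ satisfies $x_a-c_a=-1$ and $x_i-c_i\geq0$ for $i\neq a$, so it lies in $S_a(c)$. Hence $s(X_\Delta,c)\geq\nu(\Delta)+1$, and Lemma~\ref{lem:sectors} gives the last assertion.
\end{proof}

\subsection{Signed spheres with many negative vertices}

A \emph{connected sum} of two colored spheres is obtained by identifying a facet of one with a facet of the other according to the colors, and removing the interior of this facet. The result is a colored sphere.

\begin{lemma}\label{lem:sphere}
If $d>(2^{k-1}-2)(3\cdot2^{k-2}-2)$, there is a signed sphere $\Delta$ of dimension $k-1$ with $d(\Delta)=d$ and $\nu(\Delta)=kd$.
\end{lemma}

\begin{proof}
For $d=1$, take $\Delta=\Diamond$. For $d\geq2$, we first construct a colored sphere $S$ with $2d$ facets. Suspend the cycles of lengths four and six $k-2$ times, with a new color for each suspension. This gives colored spheres with $2p+2$ and $2q+2$ facets, where
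\[
p=2^{k-1}-1\qquad\text{and}\qquad q=3\cdot2^{k-2}-1.
\]
These integers are coprime, since $2q-3p=1$, and by hypothesis $d-1\geq(p-1)(q-1)$. So $d-1=\alpha p+\beta q$ with integers $\alpha,\beta\geq0$. A connected sum $S$ of $\alpha$ copies of the first sphere and $\beta$ copies of the second has $2d$ facets.

Orient $S$. Call a facet white if ordering its vertices by color gives this orientation, and black otherwise. Each face of codimension one lies in one white and one black facet, so there are $d$ facets of each kind.

Declare all the vertices of $S$ positive. At each black facet, take the connected sum with a new copy of $\Diamond$, along the facet of $\Diamond$ whose vertices are all positive. Let $\Delta$ be the resulting colored sphere. In $\Delta$, a face of codimension one of $S$ is completed by a positive vertex on the white side and by a negative vertex on the other side. Any other face of codimension one is completed, inside a copy of $\Diamond$, by two vertices of opposite signs. So $\Delta$ is a signed sphere. Its facets with positive vertices are the $d$ white facets, and each of the $d$ copies of $\Diamond$ contributes $k$ negative vertices.
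\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For $d$ as in Lemma~\ref{lem:sphere}, Proposition~\ref{prop:fan} gives a fan of degree $d$ with $\dim\tconv X\geq kd$. Fans are connected, so equality holds by Theorem~\ref{thm:general}.

For arbitrary $k$ and $d$, apply Lemma~\ref{lem:sphere} with two colors, which gives a signed circle with $d(\Delta)=d$ and $\nu(\Delta)=2d$. Suspend it $k-2$ times, each time with one positive and one negative vertex of a new color. The result is a signed sphere with $d(\Delta)=d$ and $\nu(\Delta)=2d+k-2$, to which we apply Proposition~\ref{prop:fan}.
\end{proof}

\section{Complementary results and further questions}\label{sec:complements}

\subsection{Hyperplane sections and the Hodge index}

The conclusion of Theorem~\ref{thm:sections} can fail already for the first section.

\begin{corollary}
For every $k\geq2$, there is a locally irreducible tropical fan $X$ of dimension $k$, smooth in codimension one, such that $X\cap(\Lambda_1+c)$ is disconnected for all $c$ in a nonempty open set.
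\end{corollary}

\begin{proof}
Take $X$ from Theorem~\ref{thm:examples} with $d\geq2$ and $\dim\tconv X=kd$. The generic $c$ with $s(X,c)=kd+1$ form a nonempty open set. Since $kd+1>k+1+(d-1)(k-1)$, Proposition~\ref{prop:count} shows that $Y_1$ is disconnected for these $c$.
\end{proof}

\begin{example}
For $k=2$, the sphere of Lemma~\ref{lem:sphere} is a cycle of length $4d$ with alternating colors and signs $+,+,-,-,\dots$ The fan $X_\Delta$ has $8d$ rays in $\R^{4d+2}$. In particular, for $d=2$ it is a locally irreducible quadric surface, smooth outside the origin, whose tropical convex hull has dimension four.

Define a linear form by $\ell(g_j)=-2$ and $\ell(e_v)=-\varepsilon(v)$. Then $\ell(v')=\ell(v'')=-\varepsilon(v)$, so $G_\ell(X_\Delta)$ has $d$ components. By Lemma~\ref{lem:hodge}, the intersection matrix of $X_\Delta$ has at least $d$ positive eigenvalues.
\end{example}

\subsection{Arbitrary tropical polynomials}

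Let $A$ be a finite set of integral linear forms on $N$ whose differences generate the dual lattice. For $c\in\R^A$, let $H$ be the tropical hypersurface of the polynomial $\min_{a\in A}(a(x)-c_a)$.

\begin{corollary}\label{cor:poly}
Let $X$ satisfy the hypotheses of Theorem~\ref{thm:sections}. The number of $a\in A$ that are the unique minimizer at some point of $X$ is at most $\deg(H^k\cdot X)+k$.
\end{corollary}

\begin{proof}
The map $x\mapsto(a(x))_{a\in A}$ embeds $N$ in $\R^A/\R(1,\dots,1)$, with saturated lattice. The image $X'$ of $X$ is connected and satisfies (H1) and (H2). The hypersurface $H$ is the pull-back of $\Lambda_1+c$, and $\Lambda_k$ is the $k$-th stable self-intersection of $\Lambda_1$. So $X'$ has degree $\deg(H^k\cdot X)$, by the projection formula. The number to be bounded is $s(X',c)$, and we apply Theorem~\ref{thm:sections} and Lemma~\ref{lem:sectors} to $X'$.
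\end{proof}

\begin{example}\label{ex:scroll}
Take $X=N=\R^k$ and the polynomial with terms $tx_1+t^2$ for $0\leq t\leq d$, and $x_2,\dots,x_k$. Each of these $d+k$ terms is the unique minimizer somewhere, and the Newton polytope has normalized volume $d$. So $X'$ is a connected tropical manifold of degree $d$ with $\dim\tconv X'=d+k-1$. Thus Theorem~\ref{thm:smooth} is sharp.
\end{example}

\subsection{Two questions}

For $k\geq3$, Theorem~\ref{thm:examples} does not determine the optimal bound in finitely many degrees.

\begin{question}
Is the bound $kd$ attained for all $k$ and $d$ by a locally irreducible tropical variety that is connected and smooth in codimension one? The first case is $k=3$ and $d=2$.
\end{question}

A second substitute for the span, mentioned in~\cite{HLP}, is a tropical linear space of smallest dimension containing $X$. Such a space contains $\tconv X$, so the fans of Theorem~\ref{thm:examples} also violate this stronger form of~\eqref{eq:dp}. Our proof of Theorem~\ref{thm:smooth} does not produce such a space.

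\begin{question}
Is every connected tropical manifold of dimension $k$ and degree $d$ in $N$ contained in a tropical linear space of dimension at most $d+k-1$?
\end{question}

\end{document}
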